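\documentclass[a4paper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\SoS}{\mathrm{SoS}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cube}{\{0,1\}^n}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\title{A short proof of tight Sum-of-Squares lower bounds\\ for binary polynomial optimization problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kurpisz, Lepp\"anen and Mastrolilli proved that the Sum-of-Squares (SoS)/Lasserre hierarchy needs $\lceil\frac{n+2d-1}{2}\rceil$ levels to minimize a certain polynomial of degree $2d$ in an odd number $n$ of binary variables. We give a short, self-contained proof of this theorem by interpolation on Hamming balls and Rolle's theorem. The same proof covers even $n$.

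We also give a short proof of their second result, on the SoS rank of Laurent's set with no integral points, in a sharper form: the rank lies between $n/2$ and $n/2+\sqrt{n/2}$.
\end{abstract}

\section{Introduction}

An unconstrained \emph{binary polynomial optimization problem} (BPOP) asks for
$$\min_{x\in\cube} f(x),$$
where $f$ is a real polynomial. The Sum-of-Squares (SoS)/Lasserre hierarchy~\cite{Las01,Par00} bounds this minimum from below by a sequence of semidefinite programs. We study the level at which the bound becomes exact.

Fawzi, Saunderson and Parrilo~\cite{FSP16} showed that level $\lceil n/2\rceil$ is exact for quadratic forms in $\pm1$ variables. Sakaue, Takeda, Kim and Ito~\cite{STKI17} showed that level $\lceil (n+r-1)/2\rceil$ is exact for every polynomial of degree $r$. For $r=2$ and odd $n$, the matching lower bound goes back to Grigoriev~\cite{Gri01} and Laurent~\cite{Lau03a}. Further proofs of that case appear in~\cite{BGP16,KLM16a,LPWY16,Pot17,KM22}. They rest on the representation theory of the symmetric group or on structure theorems for symmetric sums of squares and moment matrices.

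Kurpisz, Lepp\"anen and Mastrolilli~\cite{KLM16} obtained the matching lower bound for every even $r=2d<n$ and odd $n$. They construct a solution of the relaxation and decompose it by partial fractions. They then establish its feasibility through the symmetry reduction theorem of~\cite{KLM16a}, and find the sign of its objective value from Dixon's identity for a ${}_3F_2$ series. We know of no other proof of their theorem for general $d$.

\paragraph*{Our Results.}
Our main contribution is an elementary proof of that theorem, for the same polynomials $f_d$ and the same number of levels (Theorem~\ref{thm:main}). Suppose that $f_d=\sum_i p_i^2$ with $p_i$ of low degree. Interpolation shows that $p_i=f_dq_i$ with $q_i$ of low degree. The mixed sum $\sum_i p_iq_i$ is then the indicator function of $\{f_d\neq0\}$ and has degree at most $n-2$, which Rolle's theorem forbids. No representation theory, symmetry reduction of moment matrices or hypergeometric identity is involved. Unlike~\cite{KLM16}, we obtain a solution of negative value by separation and not by a formula.

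The proof applies to even $n$ as it stands. It follows that the bound of~\cite{STKI17} is tight for all $2\le r\le n$ (Corollary~\ref{cor:all}).

Two earlier arguments are closest to ours. Blekherman, Gouveia and Pfeiffer~\cite{BGP16} also use the divisibility of polynomials that vanish on a layer of the hypercube, and they reach a contradiction from the degree of the indicator of a layer. Their divisibility lemma is proved with Specht modules and applies to degrees at most $n/2$, which is too low when $d\geq2$. Lee, Prakash, de Wolf and Yuen~\cite[Theorem~2.5]{LPWY16} divide part of a symmetrized certificate by the quadratic being certified and bound the degree of the quotient. They use theorems of Blekherman and Paturi and lose a constant factor. The ideals of polynomials vanishing on consecutive layers are studied in~\cite{HR03,FHR07}. What makes our proof short is the division by interpolation, together with the use of $\sum_i p_iq_i$, which gives the exact level.

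The paper~\cite{KLM16} has a second, independent result. It disproves a conjecture of Laurent~\cite{Lau03b} by showing that a particular empty set $K$ has SoS rank between $\Omega(\sqrt n)$ and $n-\Omega(n^{1/3})$. Using Fourier analysis, Kurpisz~\cite{Kur19} improved these bounds to $\lceil n/2\rceil$ and $\lceil n/2+\sqrt{n\log 2n}\rceil$, and the lower bound was later raised to $n/2+\Omega(\sqrt n)$~\cite{KW23}. In Section~\ref{sec:K} we follow Kurpisz's Fourier approach. We reprove the lower bound $\lceil n/2\rceil$ and remove the logarithm from the upper bound by our choice of test polynomial.

\section{The Sum-of-Squares hierarchy}

Let $N=\{1,\dots,n\}$, let $x_I\in\cube$ be the indicator vector of $I\subseteq N$, and write $|x|=\sum_i x_i$. The $k$-th \emph{layer} consists of the points $x\in\cube$ with $|x|=k$, and the \emph{ball} $B_s$ consists of those with $|x|\le s$. Sums over $x$ range over $\cube$.

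We regard $n$-variate polynomials as functions on $\cube$, and all identities between them are meant in this sense. Replacing $x_i^2$ by $x_i$ neither changes the function nor raises the degree, so every polynomial may be taken to be multilinear.

\begin{definition}\label{def:sos}
The level $t$ relaxation $\SoS_t(f)$ of $\min_{x\in\cube}f(x)$ is the problem of minimizing $\sum_x y_xf(x)$ over all real vectors $(y_x)_{x\in\cube}$ such that
\begin{equation}\label{eq:sos}
\sum_x y_x=1,\qquad \sum_x y_x\,p(x)^2\ge0\quad\text{whenever }\deg p\le t.
\end{equation}
It is \emph{exact} if its value equals the minimum of $f$ over $\cube$.
\end{definition}

In~\cite{KLM16} the second condition is written as $\sum_I y_{x_I}Z_IZ_I^\top\succeq0$, where $Z_I$ lists the values at $x_I$ of the multilinear monomials of degree at most $t$. The two forms agree because $v^\top Z_I=p(x_I)$ when $v$ is the coefficient vector of $p$. Raising $t$ adds constraints, so exactness at one level implies exactness at all higher levels.

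\subsection{Duality, interpolation and averaging}

We use three standard facts, and include their proofs.

\begin{lemma}[Duality]\label{lem:dual}
If $f$ has minimum $0$ on $\cube$ and $\SoS_t(f)$ is exact, then $f=\sum_ip_i^2$ for some polynomials $p_i$ of degree at most $t$.
\end{lemma}

\begin{proof}
Such sums form a convex cone $\Sigma$. It is closed, since it is generated by the convex hull of $\{p^2:\deg p\le t,\ \sum_xp(x)^2=1\}$, which is compact and does not contain $0$. If $f\notin\Sigma$, there is thus a vector $y$ with $\sum_xy_xf(x)<0$ and $\sum_xy_x\sigma(x)\ge0$ for all $\sigma\in\Sigma$. Adding a small $\varepsilon>0$ to every $y_x$ preserves both properties and, as $1\in\Sigma$, makes $\sum_xy_x$ positive. After scaling, $y$ satisfies~\eqref{eq:sos} and has negative value, contradicting exactness.
\end{proof}

\begin{lemma}[Interpolation]\label{lem:ball}
Every real function on $B_s$ is the restriction of exactly one multilinear polynomial of degree at most $s$.
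\end{lemma}

\begin{proof}
The polynomial $\sum_{|J|\le s}c_J\prod_{j\in J}x_j$ takes the value $c_I+\sum_{J\subsetneq I}c_J$ at $x_I\in B_s$. Prescribing these values gives a triangular linear system with unit diagonal.
\end{proof}

\begin{lemma}[Averaging, Minsky and Papert~\cite{MP69}]\label{lem:avg}
For every polynomial $h$ of degree at most $s$ there is a univariate polynomial $H$ of degree at most $s$ such that $H(k)$ is the average of $h$ over the $k$-th layer, for $k=0,\dots,n$.
\end{lemma}

\begin{proof}
A product of $j$ distinct variables has average $\binom kj/\binom nj$, a polynomial of degree $j$ in $k$.
\end{proof}

\section{Tightness of the SoS upper bound for unconstrained BPOPs}

Write $n=2m+1$ or $n=2m+2$, let $1\le d\le m$, and put
\begin{equation}\label{eq:fd}
f_d(x)=\prod_{k=m-d+1}^{m+d}\bigl(|x|-k\bigr).
\end{equation}
For odd $n$ this is the falling factorial $(|x|+d-m-1)^{\underline{2d}}$ considered in~\cite{KLM16}. It vanishes on the layers $m-d+1,\dots,m+d$, which we call the \emph{middle layers}. On every other layer it is positive, because its $2d$ factors have the same sign. Its minimum over $\cube$ is therefore $0$.

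\begin{theorem}[\cite{KLM16} for odd $n$]\label{thm:main}
The relaxation $\SoS_t(f_d)$ is not exact for any $t<\lceil\frac{n+2d-1}{2}\rceil$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}

It suffices to treat $t=\lceil\frac{n+2d-1}{2}\rceil-1$. This equals $m+d-1$ for odd $n$ and $m+d$ for even $n$, so in both cases
\begin{equation}\label{eq:t}
t\le m+d\qquad\text{and}\qquad t+(m-d)=n-2.
\end{equation}
Suppose that $\SoS_t(f_d)$ is exact. By Lemma~\ref{lem:dual}, $f_d=\sum_ip_i^2$ with $\deg p_i\le t$. Since $f_d$ vanishes on the middle layers, so does every $p_i$.

\paragraph*{Dividing by $f_d$.}
The polynomial $f_d$ has no zero in $B_{m-d}$. By Lemma~\ref{lem:ball}, some $q_i$ of degree at most $m-d$ agrees with $p_i/f_d$ on this ball. The difference $p_i-f_dq_i$ vanishes on $B_{m-d}$ and on the middle layers, that is, on all of $B_{m+d}$. Its degree is at most $m+d$, so the uniqueness in Lemma~\ref{lem:ball} gives
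$$p_i=f_dq_i\qquad\text{on the whole of }\cube.$$

\paragraph*{Counting roots.}
Let
$$h=\sum_ip_iq_i.$$
By~\eqref{eq:t}, $\deg h\le n-2$. On the middle layers $h=0$, because the $p_i$ vanish there. On all other layers $h=1$, because $f_dh=\sum_ip_i^2=f_d$. Lemma~\ref{lem:avg} now gives a univariate polynomial $H$ of degree at most $n-2$ with
$$\bigl(H(0),H(1),\dots,H(n)\bigr)=(\underbrace{1,\dots,1}_{m-d+1},\underbrace{0,\dots,0}_{2d},\underbrace{1,\dots,1}_{n-m-d}).$$
Thus $H$ takes equal values at the endpoints of all but two of the $n$ intervals $[k,k+1]$, $0\le k<n$. By Rolle's theorem, $H'$ has at least $n-2$ distinct roots. But $H$ is not constant, so $H'$ is a nonzero polynomial of degree at most $n-3$. This contradiction proves the theorem. \qed

\subsection{The remaining degrees}

\begin{corollary}\label{cor:all}
For all $2\le r\le n$ there is a polynomial of degree $r$ in $n$ binary variables whose SoS relaxation is not exact at any level below $\lceil\frac{n+r-1}{2}\rceil$.
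\end{corollary}

\begin{proof}
For even $r<n$ this is Theorem~\ref{thm:main}. In the other cases we give a polynomial with minimum $0$ and suppose, by Lemma~\ref{lem:dual}, that it equals $\sum_ip_i^2$ with multilinear $p_i$ of degree at most~$t$.

For $r=n$, take $x_1\cdots x_n$. The $p_i$ vanish on $B_{n-1}$ and are not all zero, so $t\ge n$ by Lemma~\ref{lem:ball}.

For odd $r=2d+1<n$, take $x_ng$, where $g$ is the polynomial~\eqref{eq:fd} for the $n-1$ variables $x_1,\dots,x_{n-1}$. Each $p_i$ vanishes when $x_n=0$, so $p_i=x_nu_i(x_1,\dots,x_{n-1})$ with $\deg u_i\le t-1$. Setting $x_n=1$ gives $g=\sum_iu_i^2$, and hence $\SoS_{t-1}(g)$ is exact. By Theorem~\ref{thm:main}, $t-1\ge\lceil\frac{n+r-3}{2}\rceil$.
\end{proof}

\section{Rank bounds for Laurent's empty integral hull}\label{sec:K}

For $a\in\cube$, let $x\oplus a$ be obtained from $x$ by replacing $x_i$ with $1-x_i$ whenever $a_i=1$. This substitution preserves degrees. Laurent~\cite{Lau03b} describes the empty set by $2^n$ linear inequalities:
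$$K=\bigl\{x\in\cube:\ |x\oplus a|\ge\tfrac12\ \text{ for all }a\in\cube\bigr\}.$$
As in~\cite{KLM16}, $\SoS_t(K)$ is the set of vectors $y$ that satisfy~\eqref{eq:sos} at level $t+1$ and
\begin{equation}\label{eq:local}
\sum_xy_x\bigl(|x\oplus a|-\tfrac12\bigr)p(x)^2\ge0\qquad\text{whenever }a\in\cube\text{ and }\deg p\le t.
\end{equation}
The \emph{SoS rank} $\rho(K)$ is the least $t$ for which $\SoS_t(K)$ is empty. The next theorem implies the bounds of~\cite{KLM16}. Its lower bound is due to Kurpisz~\cite{Kur19}.

\begin{theorem}\label{thm:K}
The SoS rank of $K$ satisfies $n/2\le\rho(K)\le n/2+\sqrt{n/2}$.
\end{theorem}

\begin{proof}
As in~\cite{KLM16}, we first average over the constraints. The set $\SoS_t(K)$ is nonempty if and only if
\begin{equation}\label{eq:test}
\sum_x\bigl(|x|-\tfrac12\bigr)p(x)^2\ge0\qquad\text{whenever }\deg p\le t.
\end{equation}
Indeed, given a feasible $y$, apply~\eqref{eq:local} to $p(x\oplus a)$ and sum over $a$. Since $\sum_xy_x=1$, the result is~\eqref{eq:test}. Conversely, if~\eqref{eq:test} holds, the substitution $x\mapsto x\oplus a$ shows that $y_x=2^{-n}$ is feasible.

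Write $p=\sum_{S\subseteq N}c_S\chi_S$, where $\chi_S(x)=\prod_{i\in S}(1-2x_i)$. Then $\deg p\le t$ means that $c_S=0$ for $|S|>t$, and Parseval's identity reads $\sum_xp(x)^2=2^n\sum_Sc_S^2$.

\paragraph*{The upper bound.}
Let $t=\lfloor n/2+\sqrt{n/2}\rfloor$ and choose $c_S=\max\{0,\,t+1-|S|\}$. The average of the $c_S$ is at least $t+1-n/2>\sqrt{n/2}$. The average of their squares therefore exceeds $n/2$, and $\sum_xp(x)^2>4^nn/2$. On the other hand, $x_ip=\frac12(1-\chi_{\{i\}})p$ has the coefficients $\frac12(c_S-c_{S\triangle\{i\}})$, all of absolute value at most $\frac12$. Hence
$$\sum_x|x|\,p(x)^2=\sum_{i=1}^n\sum_x\bigl(x_ip(x)\bigr)^2\le\frac{4^nn}{4}<\frac12\sum_xp(x)^2,$$
and~\eqref{eq:test} fails.

\paragraph*{The lower bound.}
If $t<n/2$, at most $2^{n-1}$ sets $S$ have $|S|\le t$. For $\deg p\le t$, the Cauchy--Schwarz inequality gives
$$p(0)^2=\Bigl(\sum_Sc_S\Bigr)^2\le2^{n-1}\sum_Sc_S^2=\frac12\sum_xp(x)^2.$$
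Since $|x|-\frac12\ge\frac12$ for $x\ne0$, the sum in~\eqref{eq:test} is at least $\frac12\sum_xp(x)^2-p(0)^2\ge0$.
\end{proof}

\textbf{Open question.} The proof of Theorem~\ref{thm:main} uses the exact vanishing of the $p_i$ on the middle layers, so it does not say how far below $0$ the value of the relaxation lies. We leave open whether an approximate version of the division step determines the order of this gap at the last inexact level.

\end{document}
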